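\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\numberwithin{lem}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[The scaling limit of three-dimensional LERW]{A short proof that loop-erased random walk in three dimensions has a scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kozma's theorem, including invariance under dilations and rotations, from textbook facts about simple random walk. The new step is an elementary proof that a loop-erased walk is hit by random walks that start near it.
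\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Erase the loops of a simple random walk in the order in which they close. What remains is a simple path, the loop-erased random walk (LERW) of Lawler \cite{L80}, which also describes the branches of the uniform spanning tree \cite{W96}. In dimension four and above it scales to Brownian motion \cite[chapter 7]{L91}, and in the plane to $\mathrm{SLE}_2$ \cite{LSW04}. In three dimensions there is no such explicit candidate for the limit. Its existence was proved by Kozma \cite{K07}, and our purpose is to give a short proof of his theorem.

Call the image of $\ZZ^3$ under a similarity of $\RR^3$ a \textbf{grid}, and call its edge length the \textbf{mesh}.

\begin{thm}\label{thm:main}
Let $\D\subset\RR^3$ be a polyhedron, or any bounded domain with an exterior cone at each boundary point, and let $a\in\D$. Let $G_n$ be grids with mesh tending to zero, and let $a_n\in G_n\cap\D$ tend to $a$. Let $\PP_n$ be the law of the loop-erasure of a random walk on $G_n$, started at $a_n$ and stopped on leaving $\D$. Then $\PP_n$ converges in $\mathcal{M}(\HH(\overline{\D}))$, and the limit depends only on $\D$ and $a$.
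\end{thm}

We write $\HH(X)$ for the non-empty compact subsets of $X$ under the Hausdorff metric, and $\mathcal{M}(X)$ for the probability measures on $X$ under weak convergence. Both are compact when $X$ is. A polyhedron with $G_n=2^{-n}\ZZ^3$ gives \cite[theorem 1]{K07}. Since the grids are arbitrary, invariance under dilations and rotations follows at once (section \ref{sub:invariance}).

We know of two earlier proofs. Kozma's turns $\ZZ^3$ into $2\ZZ^3$ one cube at a time, and controls each change by a bound on quasi-loops that must hold on all the intermediate graphs. The second goes back to Sapozhnikov and Shiraishi \cite{SS18}. They showed that adding Brownian loops to a subsequential limit of LERW produces a Brownian trace, and conjectured that this property characterizes the limit. Cai \cite{C26} found a method for proving such characterizations, and Cai, Li and Shiraishi \cite{CLS26} carried it out in three dimensions.

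Both proofs rest on the fact that LERW is \emph{hittable}: with high probability, a random walk started anywhere near it is very likely to hit it. This is false for general paths in three dimensions. Kozma's version \cite[lemma 4.6]{K07} comes from the abundance of cut points. It requires sharp estimates on non-intersection probabilities, the strict inequality $\xi<1$ for the Brownian intersection exponent, and an analysis of conditioned walks. The second proof inherits all of this. It uses \cite[theorems 1.1 and 1.2]{SS18}, which depend on \cite[theorem 3.1]{SS18}, and that theorem is derived from Kozma's lemma and a companion to it.

We follow the second route, but prove hittability directly, from the Markov property and the Cauchy--Schwarz inequality. The argument applies equally to LERW and to the random test sets of Cai's method, so one passage to the limit serves for both. Cut points, intersection exponents, quasi-loops and strong couplings do not appear, and we never need to know that the limit is a simple path.

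\subsection{Sketch of the proof}

For compact sets $A$ and $B$, let $m(A,B)$ be the Brownian loop measure of the loops in $\D$ that meet both, and put
\[
Z(A,B):=\one_{\{A\cap B=\emptyset\}}e^{-m(A,B)}.
\]
Let $u_x(A)$ be the probability that Brownian motion, run from $x$ to $\partial\D$, misses $A$. Given points $x_1,\dots,x_k$, we erase loops from $k$ walks in a suitable way and take a subsequential limit. The result is a random compact set $K$ with
\begin{equation}\label{eq:key}
\EE Z(K,A)=u_{x_1}(A)\cdots u_{x_k}(A)\qquad\text{for all }A\in\HH(\overline{\D}).
\end{equation}
When $k=1$ the procedure is ordinary loop-erasure, so every subsequential limit $\Gamma$ of LERW satisfies $\EE Z(\Gamma,A)=u_a(A)$. Take $\Gamma$ and $K$ independent. Since $Z$ is symmetric,
\[
\EE\,u_{x_1}(\Gamma)\cdots u_{x_k}(\Gamma)=\EE Z(K,\Gamma)=\EE u_a(K).
\]
The same $K$ can be used for every $\Gamma$. Hence the law of the random function $x\mapsto u_x(\Gamma)$ does not depend on the subsequence, and $\Gamma$ can be read off from this function.

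On a grid, \eqref{eq:key} is a short computation. Hittability is what carries it to the limit, by ensuring that a loop which comes close to the set also touches it. The reason for hittability is as follows. Stop the walk at time $t$ and consider its current loop-erasure. The future of the walk will cut this path back to the earliest vertex that it visits. An independent walk from the same position has the same law as the true future. So with probability at least $\frac12$ it reaches at least as far back, and then it has hit the part that survives. Thus the probability of hitting the final path is seldom small at the points visited by the walk. These points form a set of large capacity, so the path has large capacity too.

\subsection{About the settings}

A domain is open and connected. An exterior cone at $x\in\partial\D$ is a truncated open cone with vertex $x$ that is disjoint from $\overline{\D}$. As in \cite{K07}, polyhedra have no slits. The planes of the faces cut space into convex open cells, and each boundary point lies in the closure of a cell outside $\D$, so the cone condition holds. The last vertex of the stopped walk lies outside $\D$. We drop it, which moves the path by at most one mesh in the Hausdorff metric.

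The argument is qualitative. It does not give the polynomial error bounds that come with Kozma's method, and we do not discuss dimension two or graphs other than grids.

\subsection{Acknowledgements}

Several ideas below are borrowed. The case $k=1$ of \eqref{eq:key} is, for a ball, a form of \cite[theorem 1.1]{SS18}. The sets of section \ref{sub:LE} are a step-by-step version of the entangled multipath LERW of \cite{C26}. Lemma \ref{lem:identity} and the moment argument above are also Cai's; he and \cite{CLS26} use bridges and Green functions where we use stopped walks and avoidance probabilities. Comparing the true future of a walk with an independent one is the idea of Lyons, Peres and Schramm \cite{LPS03}, who used it to compare intersection probabilities up to a constant. The count of crossings between spheres in section \ref{sub:shells} is modelled on the proof of \cite[lemma 4.6]{K07}. Our contribution is lemma \ref{lem:stage}, which turns the idea of \cite{LPS03} into a capacity bound that holds with probability close to one whatever the past, and the proof of theorem \ref{thm:hit} that results from it.

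\subsection{Preliminaries}

By scaling we assume that $\diam\D\le1$. The mesh of $G_n$ is $\epsilon=\epsilon_n\le1$. Simple random walk is denoted by $R$. Its time is counted in steps, and a path of $j$ steps is said to have \textbf{duration} $\epsilon^2j$. Accordingly, each coordinate of Brownian motion $W(t)$ has variance $t/3$. For either process, $T$ is the first time outside $\D$. For compact $A$ put
\[
u_x(A):=\PP^x(W[0,T]\cap A=\emptyset).
\]
We write $B(z,r)$ for the open ball, $A^r$ for the closed $r$-neighbourhood of $A$, and $C,c$ for positive absolute constants that may change from line to line.

The following standard facts are used without proof; see \cite{LL10} for random walk, \cite{HS93} for the Gaussian bound and \cite{MP10} for Brownian motion. The first two are stated on $\ZZ^3$.

\begin{itemize}
\item[(F1)] The transition probabilities satisfy $p_j(x,y)\le Cj^{-3/2}e^{-c|x-y|^2/j}$ for $j\ge1$, and $p_j(x,x)\sim2(3/2\pi j)^{3/2}$ along even $j$.
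\item[(F2)] For large $r$, the Green function $g$ of the walk killed on leaving $B(z,6r)$ satisfies $g(x,y)\ge c/r$ for all $x,y\in B(z,5r)$.
\item[(F3)] As the mesh tends to zero, random walk converges to Brownian motion, and a random walk bridge converges to a Brownian bridge.
\item[(F4)] Almost surely, Brownian motion started at the vertex of an open cone enters the cone immediately, and Brownian motion misses a given segment that does not contain its starting point. It follows any tube around a segment issuing from its starting point with positive probability.
\end{itemize}

By (F4), Brownian motion leaves $\overline{\D}$ immediately after time $T$. With (F3) this gives, for starting points that converge in $\D$,
\begin{equation}\label{eq:donsker}
R[0,T-1]\longrightarrow W[0,T]\quad\text{in law in }\HH(\overline{\D}).
\end{equation}

\subsection{Loop erasure with freezing}\label{sub:LE}

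Let $F$ be a finite list of distinct vertices, called \textbf{frozen}, and let $R$ be a walk. We define lists $\beta_0,\beta_1,\dots$ of distinct vertices. The list $\beta_0$ is $F$, followed by the unfrozen entry $R(0)$ if $R(0)\notin F$. To get $\beta_{t+1}$ from $\beta_t$:
\begin{itemize}
\item if $R(t+1)$ is not in the list, append it, unfrozen;
\item if it is an unfrozen entry, delete all entries after it;
\item if it is a frozen entry, declare all entries frozen.
\end{itemize}
The frozen entries form an initial segment and are never deleted. If $F$ is empty then nothing is ever frozen, and $\beta_t$ is the usual loop-erasure $\LE(R[0,t])$. In all cases $R(t)\in\beta_t$.

Fix $x_1,\dots,x_k\in\D$, not necessarily distinct. Let $R^1,\dots,R^k$ be independent walks on $G_n$, started in $\D$ at vertices tending to these points. Let $K^0$ be empty, and let $K^j$ be the list $\beta_{T-1}$ produced by $R^j$ from $F=K^{j-1}$. Define $K_n$ to be the set of entries of $K^k$. For $k=1$ this is the LERW. The points $x_j$ stay fixed through sections \ref{sec:hit} and \ref{sec:loops}.

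It is useful to cut the walks, up to their exit times, into \textbf{moves}. Suppose that a move begins at $x$ and that the frozen set is then $F$. If $x\in F$, the move is a single step. If $x\notin F$, it lasts until the walk enters $F$ or leaves $\D$. In this second case let $\eta$ be the loop-erasure of the move without its final step; the effect of the move is to add $\eta$ to the frozen set. Thus $K_n$ is the disjoint union of the paths $\eta$. Erasing the loops within each move turns $R^j[0,T-1]$ into a nearest-neighbour path in $K_n$ with the same endpoints. Hence
\begin{equation}\label{eq:paths}
K_n\text{ is a union of }k\text{ paths, with diameters bounded below as }n\to\infty.
\end{equation}

\section{Hittable sets}\label{sec:hit}

For a vertex $y$, consider the probability, given $K_n$, that an independent walk from $y$ avoids $K_n$ up to step $\lfloor t/\epsilon^2\rfloor$. This walk is not stopped at $\partial\D$. Let $\theta_n(\delta,t)$ be the maximum of this probability over all $y$ with $\dist(y,K_n)\le\delta$. It is a function of $K_n$ and is non-decreasing in $\delta$.

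\begin{thm}\label{thm:hit}
For every $t>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\EE\theta_n(\delta,t)=0.
\]
\end{thm}

In this section the walks $R^j$ and their lists are continued for all time, ignoring $\D$.

\subsection{A single stage}

We start with a deterministic observation.

\begin{lem}\label{lem:list}
Let $t<\sigma\le t^*$. Suppose that a vertex is appended at time $\sigma$ and is not deleted up to time $t^*$. Then for some $s\in[t,\sigma)$, the list $\beta_s$ is an initial segment of both $\beta_t$ and $\beta_{t^*}$.
\end{lem}

\begin{proof}
Choose $s\in[t,t^*]$ to minimize the length $|\beta_s|$. Entries are added and removed only at the end of the list, so the first $|\beta_s|$ entries do not change during $[t,t^*]$. Throughout $[\sigma,t^*]$ the list is longer than $\beta_{\sigma-1}$, so $s<\sigma$.
\end{proof}

Fix $z\in\RR^3$ and let $\Sigma(r)$ be the discrete sphere $\{x\in G_n:r\le|x-z|<r+\epsilon\}$. A nearest-neighbour path cannot cross it without visiting it. A \textbf{stage} of radius $r$ is a piece of walk that starts on $\Sigma(r)$ at a stopping time and ends at the next visit to a prescribed set, which is either $\Sigma(r/4)\cup\Sigma(4r)$ or $\Sigma(4r)$. A set is \textbf{$\alpha$-hittable at scale $r$} if a walk from any vertex of $B(z,5r)$ hits it before leaving $B(z,6r)$ with probability at least $\alpha$.

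\begin{lem}\label{lem:stage}
For every $\zeta>0$ there is an $\alpha>0$ such that the following holds when $r/\epsilon$ is large enough in terms of $\zeta$. For each stage of radius $r$ there is an event, that the stage is \emph{good}, with these properties.
\begin{enumerate}
\item It is determined by the end of the stage, and it has probability at least $1-\zeta$ given everything up to the start of the stage.
\item Suppose that during a good stage a vertex at distance at least $r/3$ from the starting point of the stage is appended, and that it is not deleted up to some time $t^*$. Then $\beta_{t^*}$ is $\alpha$-hittable at scale $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $\epsilon=1$. Condition on the past and shift time so that the stage is $R[0,\tau]$.

Let $t<\tau$. For a path $\omega$ starting at $R(t)$, let $J_t(\omega)$ be the least $j$ such that $\omega$ visits the $j$-th entry of $\beta_t$. It exists because $R(t)\in\beta_t$. Let $Y$ be an independent walk from $R(t)$, stopped on the same set as the stage, and define
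\[
\Phi_t(j):=\PP\big(J_t(Y)\le j\bigm|R[0,t]\big),\qquad U_t:=\Phi_t\big(J_t(R[t,\tau])\big).
\]
For $t\ge\tau$ put $U_t:=1$. By the Markov property, $\Phi_t$ is also the conditional distribution function of $J_t(R[t,\tau])$. A random variable substituted into its own distribution function dominates a uniform one, so
\begin{equation}\label{eq:uniform}
\PP(U_t<\kappa)\le\kappa\qquad\text{for all }\kappa\in(0,1).
\end{equation}

Let $\kappa$ be small, let $\ell:=\lceil\kappa r^2\rceil$, and let $g$ be the Green function of $B(z,6r)$. Call the stage good if
\begin{itemize}
\item[(a)] $|R(t)-R(0)|<r/3$ for all $t\le\ell$;
\item[(b)] $\sum_{s,t<\ell}g(R(s),R(t))\le\ell^{3/2}/\kappa$;
\item[(c)] $U_t\ge\kappa$ for at least half of the times $t<\ell$.
\end{itemize}
Condition (a) forces $\tau>\ell$, so this event is determined by $R[0,\tau]$. By Doob's inequality, (a) fails with probability at most $9\ell/r^2\le C\kappa$. By (F1),
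\[
\EE g(R(s),R(t))\le\sum_{j\ge|t-s|}p_j(0,0)\le C(1+|t-s|)^{-1/2},
\]
so the sum in (b) has mean at most $C\ell^{3/2}$, and (b) fails with probability at most $C\kappa$. By \eqref{eq:uniform} and Markov's inequality, (c) fails with probability at most $2\kappa$. Taking $\kappa$ to be a small multiple of $\zeta$ gives (i).

For (ii), let $\sigma\le\tau$ be the time at which the vertex is appended. By (a), $\sigma>\ell$. Put $E:=\beta_{t^*}\cap B(z,5r)$, and let $h(y)$ be the probability that a walk from $y$ hits $E$ before leaving $B(z,6r)$, with $E$ held fixed. Let $t<\ell$ and take $s\in[t,\sigma)$ from lemma \ref{lem:list}. The path $R[t,\tau]$ visits $R(s)\in\beta_s$, so $J_t(R[t,\tau])\le|\beta_s|$. The first $|\beta_s|$ entries of $\beta_t$ belong to $\beta_{t^*}$, and $Y$ stays in $B(z,5r)$. Therefore
\begin{equation}\label{eq:Uh}
U_t\le\Phi_t(|\beta_s|)\le h(R(t))\qquad\text{for all }t<\ell.
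\end{equation}

For $w\in E$ let $e(w)$ be the probability that a walk from $w$ leaves $B(z,6r)$ before returning to $E$, and let $|e|:=\sum_we(w)$. Decomposing at the last visit to $E$ gives $h(y)=\sum_wg(y,w)e(w)$. Since $h=1$ on $E$, it follows that $\sum_{v,w}e(v)g(v,w)e(w)=|e|$. The kernel $g$ is symmetric and positive definite. By (c), \eqref{eq:Uh}, the Cauchy--Schwarz inequality for $g$, and (b),
\[
\frac{\kappa\ell}{2}\le\sum_{t<\ell}\sum_{w\in E}g(R(t),w)e(w)\le\Big(\frac{\ell^{3/2}}{\kappa}\Big)^{1/2}|e|^{1/2}.
\]
Hence $|e|\ge\kappa^{7/2}r/4$. By (F2), $h\ge c|e|/r\ge c\kappa^{7/2}=:\alpha$ on $B(z,5r)$.
\end{proof}

\subsection{Proof of theorem \ref{thm:hit}}\label{sub:shells}

It suffices to treat $\delta=16^{-N}$ with $N$ large. Throughout, $n$ is large in terms of $N$ and $k$. Put $r_i:=4^i\delta$ for $i\ge1$, so that $r_N=4^{-N}$ and $r_{2N}=1$. Put $\lambda:=2^{60k}$, and apply lemma \ref{lem:stage} with $\zeta=1/(16\lambda)$. The resulting $\alpha$ depends only on $k$.

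\medskip\noindent\emph{Few stages are bad.}
Fix $z\in\delta\ZZ^3$ within distance $2\delta$ of $\D$. Consider one of the $k$ walks, and condition on the earlier ones. From its first visit to $\bigcup_{i\ge1}\Sigma(r_i)$, cut it into stages, each running from one of these spheres until it visits a different one. A stage starting on $\Sigma(r_i)$ has \textbf{level} $i$. Let $i_q$ be the level reached after $q$ stages, and let $b_q$ be the number of these stages that are not good.

Brownian motion started at radius $r$ reaches radius $r/4$ before radius $4r$ with probability $\frac15$. By (F3), a stage therefore lowers the level with conditional probability at most $\frac14$. Since
\[
\tfrac34\cdot\tfrac12+\tfrac14\cdot2+2\lambda\zeta=1,
\]
the sequence $2^{-i_q}\lambda^{b_q}$ is a supermartingale, and it starts below $1$. Let $b$ be the number of bad stages begun before time $T$. A stage begun in $\D$ ends at level at most $2N+1$. Stopping at the end of the first stage that reaches time $T$ gives $\EE\lambda^b\le2^{2N+1}$, so
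\[
\PP\big(b\ge N/(4k)\big)\le2^{2N+1-15N}.
\]
There are at most $C2^{12N}$ points $z$. Thus, outside an event of probability $Ck2^{-N}$, for every $z$ the $k$ walks together begin fewer than $N/4$ bad stages before leaving $\D$. Assume that this holds.

\medskip\noindent\emph{Many scales are hittable.}
Let $\dist(y,K_n)\le\delta$, and choose $z\in\delta\ZZ^3$ with $|y-z|\le\delta$. By \eqref{eq:paths}, $K_n$ contains a vertex $w_i\in\Sigma(2r_i)$ for each $1\le i<N$. Consider the first $j$ with $w_i\in K^j$, and the last time before $T$ at which $R^j$ put $w_i$ in the list (possibly time $0$). From then until time $T-1$ it is not deleted.

A walk visits at most one of the spheres $\Sigma(2r_i)$ before its first stage. So for all but $k$ values of $i$, the vertex $w_i$ is appended during a stage. That stage has level $i$ or $i+1$. In both cases the distance from its starting point to $w_i$ is at least a third of its radius. If the stage is good, then lemma \ref{lem:stage} with $t^*=T-1$ shows that $K^j$, and hence $K_n$, is $\alpha$-hittable at scale $r_i$ or $r_{i+1}$. A bad stage accounts for at most two values of $i$, which leaves at least $N/2-k-1$ values. Hence $K_n$ is $\alpha$-hittable at no fewer than $N/4-k$ of the scales $r_1,\dots,r_N$.

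Now run an independent walk from $y\in B(z,5r_1)$. When it first leaves $B(z,6r_i)$ it is in $B(z,5r_{i+1})$. By the strong Markov property, it leaves $B(z,6r_N)$ without hitting $K_n$ with probability at most $(1-\alpha)^{N/4-k}$. Its mean duration up to that exit is at most $Cr_N^2$. Altogether
\[
\limsup_{n\to\infty}\EE\theta_n(16^{-N},t)\le Ck2^{-N}+(1-\alpha)^{N/4-k}+C16^{-N}/t,
\]
which tends to zero as $N\to\infty$.\qed

\section{Loop measures}\label{sec:loops}

\subsection{Definition}

A loop of length $L\ge1$ is a nearest-neighbour path $\omega=(\omega_0,\dots,\omega_L)$ with $\omega_L=\omega_0$, and $\omega_0$ is its root. Let $m_n$ be the measure that gives mass $6^{-L}/L$ to each loop of length $L$ with vertices in $G_n\cap\D$. The Brownian loop measure $m$ of Lawler and Werner \cite{LW04} is the restriction to loops in $\D$ of
\begin{equation}\label{eq:BLM}
\int_{\RR^3}\int_0^\infty\Big(\frac{3}{2\pi s}\Big)^{3/2}\,\mathbf{P}_{x,s}\,\frac{ds}{s}\,dx,
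\end{equation}
where $\mathbf{P}_{x,s}$ is the law of the Brownian bridge from $x$ to $x$ of duration $s$. A superscript $t$ restricts either measure to loops of duration at least $t$. Identifying a loop with the set of points it visits, we view all of these as measures on $\HH(\overline{\D})$.

We write $m_n(A,B)$ for the mass of the loops that meet both $A$ and $B$, and likewise for the other measures. The kernel $Z$ was defined in the introduction, and $Z_n$ is defined in the same way from $m_n$. The goal of this section is the following.

\begin{thm}\label{thm:identity}
Every subsequential limit in law $K$ of the sets $K_n$ satisfies \eqref{eq:key}.
\end{thm}

We begin with the discrete identity.

\begin{lem}\label{lem:identity}
For every $A\subset\RR^3$, the probability that none of $R^1,\dots,R^k$ visits $A$ before leaving $\D$ equals $\EE Z_n(K_n,A)$.
\end{lem}

\begin{proof}
For $V\subset G_n\cap\D$ let $P_V$ be the transition matrix restricted to $V$, and let $g_V=(I-P_V)^{-1}$. The loops in $V$ have total mass $\sum_L\tr(P_V^L)/L=-\log\det(I-P_V)$. By Cramer's rule, those that visit $x$ therefore have mass $\log g_V(x,x)$.

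Let $\eta=(\eta_0,\dots,\eta_l)$ be a simple path in $V$, let $y\notin V$ be a neighbour of $\eta_l$, and put $V_i:=V\setminus\{\eta_0,\dots,\eta_{i-1}\}$. A path in $V$ with loop-erasure $\eta$ is obtained, in exactly one way, by inserting at each $\eta_i$ a possibly trivial closed path in $V_i$. So the probability that a walk from $\eta_0$ follows such a path and then steps to $y$ is
\begin{equation}\label{eq:LEformula}
6^{-l-1}\prod_{i=0}^{l}g_{V_i}(\eta_i,\eta_i)=6^{-l-1}\exp m_n\{\omega\subset V:\omega\cap\eta\ne\emptyset\}.
\end{equation}
This formula is classical; see \cite[chapter 9]{LL10}.

Record, for every move, its endpoint $y$ and its path $\eta$ if it has one. The records determine $K_n$ and the frozen set $F$ at the start of each move. By the strong Markov property, the probability of a given sequence of records is a product over the moves. A move from a frozen vertex contributes $\frac16$, and any other move contributes \eqref{eq:LEformula} with $V=(G_n\cap\D)\setminus F$.

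If $K_n$ meets $A$ then so does one of the walks. Otherwise, requiring in addition that the walks avoid $A$ amounts to replacing each $V$ by $V\setminus A$. This multiplies \eqref{eq:LEformula} by
\[
\exp\big(-m_n\{\omega:\omega\text{ misses }F\text{ and meets both }\eta\text{ and }A\}\big).
\]
A loop that meets $K_n$ and $A$ is counted in exactly one of these factors, that of the first $\eta$ it meets. Hence the conditional probability of avoiding $A$, given the records, is $Z_n(K_n,A)$.
\end{proof}

\subsection{Three estimates}

The first clause of the next lemma is known in much stronger forms \cite{LT07}, \cite[theorem 2.2]{SS18}, and the third plays the role of \cite[proposition 5.1]{SS18}.

\begin{lem}\label{lem:loops}
Let $t,\rho,\delta>0$.
\begin{enumerate}
\item The measures $m_n^t$ and $m^t$ are finite, and $m_n^t\to m^t$ weakly.
\item $m_n\{\omega:\omega\text{ has duration less than }t,\ \diam\omega\ge\rho\}\le Ct\rho^{-5}$.
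\item $m_n^t\{\omega:0<\dist(\omega,K_n)\le\delta\}\le Ct^{-3/2}\theta_n(\delta,t/4)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) First consider all loops rooted in a fixed cube around $\overline{\D}$, whether or not they stay in $\D$. Those with root $x$ and even length $L$ have mass $p_L(x,x)/L$ and are distributed as a random walk bridge. By (F1) these masses form a Riemann sum for the density in \eqref{eq:BLM}, with $s=\epsilon^2L$, and durations above $s_0$ contribute at most $Cs_0^{-3/2}$. The bridges converge by (F3), so the measures converge weakly on durations at least $t$. We may then restrict to $\{\omega\subset\D\}$, because the boundary of this set is null for \eqref{eq:BLM}. Indeed, up to any time before its end a bridge is absolutely continuous with respect to Brownian motion. So by (F4), almost every bridge that touches $\partial\D$ leaves $\overline{\D}$.

(ii) Such a loop reaches distance $\rho/2$ from its root. On $\ZZ^3$, (F1) gives $p_j(x,y)\le Cj|x-y|^{-5}$. By the strong Markov property, a walk reaches distance $\rho/2$ and is back at its start at step $L$ with probability at most $CL(\epsilon/\rho)^5$. Divide by $L$, and sum over $L<t/\epsilon^2$ and the at most $C\epsilon^{-3}$ roots.

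(iii) The measure and the event are invariant under cyclic shifts of a loop. For a loop of length $L$ in the event, at least a quarter of its $L$ shifts come within $\delta$ of $K_n$ by step $L/4$. At the cost of a factor $4$ we may count only loops with this property. Apply the strong Markov property at the first such approach. The walk avoids $K_n$ for the next $\lfloor t/(4\epsilon^2)\rfloor\le L/4$ steps with probability at most $\theta_n(\delta,t/4)$. At least $L/2$ steps then remain, so it ends at its root with probability at most $CL^{-3/2}$. Finally, $\epsilon^{-3}\sum_{L\ge t/\epsilon^2}L^{-5/2}\le Ct^{-3/2}$.
\end{proof}

\subsection{Proof of theorem \ref{thm:identity}}

Pass to the subsequence, and use Skorokhod's representation to assume that $K_n\to K$ almost surely. Fix $A\in\HH(\overline{\D})$ and write $u:=u_{x_1}\cdots u_{x_k}$. Missing $A^r$ is an open condition on a compact set, and it implies the closed condition of lying at distance at least $r$ from $A$. So lemma \ref{lem:identity} and \eqref{eq:donsker} give, for $r>0$,
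\begin{equation}\label{eq:sandwich}
u(A^r)\le\liminf_n\EE Z_n(K_n,A^r)\le\limsup_n\EE Z_n(K_n,A^r)\le u(A).
\end{equation}
Also $u(A^r)\to u(A)$ as $r\to0$, since $W[0,T]$ is compact.

We first show that $\EE Z(K,A)\le u(A)$. Suppose that $\dist(K,A)=3\rho>0$ and $r<\rho$. For large $n$ we have $K_n\subset K^r$. The loops meeting both $K^r$ and $A^r$ form a closed set and have diameter at least $\rho$. By clauses (i) and (ii) of lemma \ref{lem:loops},
\[
\limsup_n m_n(K_n,A^r)\le m^t(K^r,A^r)+Ct\rho^{-5}.
\]
As $r\to0$, the first term on the right decreases to $m^t(K,A)\le m(K,A)$. Letting $t\to0$ afterwards, we get
\[
\lim_{r\to0}\liminf_nZ_n(K_n,A^r)\ge Z(K,A).
\]
This also holds, trivially, when $K$ meets $A$. Fatou's lemma and \eqref{eq:sandwich} give the inequality.

For the opposite inequality fix $r,t,\delta>0$, and let $\Delta_n$ be the right-hand side of clause (iii) of lemma \ref{lem:loops}. The set
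\[
O:=\{\omega:\dist(\omega,K)<\delta/2,\ \dist(\omega,A)<r\}
\]
is open, so $\liminf_nm_n^t(O)\ge m^t(O)\ge m^t(K,A)$. For large $n$, every loop in $O$ meets $A^r$ and comes within $\delta$ of $K_n$. Then $m_n(K_n,A^r)\ge m_n^t(O)-\Delta_n$. Since $e^{-x}$ is decreasing and $1$-Lipschitz on $[0,\infty)$,
\[
Z_n(K_n,A^r)\le e^{-m_n^t(O)}+\Delta_n.
\]
Moreover, if $K$ meets $A$ then $Z_n(K_n,A^r)=0$ for large $n$. In either case
\[
\limsup_n\big(Z_n(K_n,A^r)-\Delta_n\big)\le\one_{\{K\cap A=\emptyset\}}e^{-m^t(K,A)}.
\]
The variables on the left are at most $1$, so Fatou's lemma and \eqref{eq:sandwich} give
\[
u(A^r)\le\EE\big(\one_{\{K\cap A=\emptyset\}}e^{-m^t(K,A)}\big)+\limsup_n\EE\Delta_n.
\]
By theorem \ref{thm:hit} the last term tends to zero with $\delta$. Now let $t\to0$ and $r\to0$ to get $u(A)\le\EE Z(K,A)$.\qed

\section{The limit process}

\subsection{Proof of theorem \ref{thm:main}}

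We first check that a subsequential limit can be recovered from its avoidance probabilities. Let $\mathcal{Q}$ be the family of closed balls contained in $\D$ with rational centre and positive rational radius.

\begin{lem}\label{lem:recover}
Let the law of $\Gamma$ be a subsequential limit of $\PP_n$. Almost surely, $\Gamma$ is the closure of $\Gamma\cap\D$, and for every $Q\in\mathcal{Q}$,
\[
\Gamma\cap Q\ne\emptyset\iff\inf_{x\in Q\cap\QQ^3}u_x(\Gamma)=0.
\]
\end{lem}

\begin{proof}
Take $k=1$ and $x_1=a$, so that $K_n$ is the LERW. By \eqref{eq:donsker}, after passing to a further subsequence we may assume that $(K_n,R[0,T-1])$ converges almost surely to $(\Gamma,X)$, where $X$ is the trace of a Brownian motion from $a$ stopped on $\partial\D$. Then $\Gamma\subset X$. The set $\Gamma$ is connected, contains $a$, and has at most one point on $\partial\D$. This proves the first claim.

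For each rational $x\in\D\setminus\{a\}$, fix a segment that joins $x$ to the complement of $\overline{\D}$ and avoids $a$. By (F4), almost surely $X$ misses all these segments, and then $u_x(\Gamma)>0$ for all such $x$. The function $x\mapsto u_x(\Gamma)$ is non-negative and harmonic on $\D\setminus\Gamma$. Being positive on a dense subset, it is positive on all of $\D\setminus\Gamma$. So it is bounded away from zero on every $Q$ that misses $\Gamma$.

For the converse put $\theta(\delta,t):=\liminf_n\theta_n(\delta,t)$. By theorem \ref{thm:hit}, Fatou's lemma and monotonicity, almost surely $\theta(\delta,t)\to0$ as $\delta\to0$ for every rational $t>0$. Disjointness of two compact sets is an open condition. So if $\dist(x,\Gamma)<\delta$, then (F3) shows that an independent Brownian motion from $x$ avoids $\Gamma$ up to time $t$ with probability at most $\theta(\delta,t)$. Hence
\[
u_x(\Gamma)\le\theta(\delta,t)+\PP^x(T\le t).
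\]
If $\Gamma$ meets $Q$, there are such points $x$ in $Q\cap\QQ^3$ for every $\delta$. The last term tends to zero with $t$, uniformly on $Q$. Let $\delta\to0$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\Gamma$ and $\Gamma'$ be two subsequential limits of the LERW, possibly for different sequences of grids and starting vertices. By compactness it is enough to show that they have the same law.

Fix $x_1,\dots,x_k\in\D$. Let $K$ be any subsequential limit of the corresponding sets $K_n$, taken independent of $\Gamma$ and $\Gamma'$. The kernel $Z$ is symmetric and bounded. It is jointly measurable, because intersection of compact sets is a closed relation. Apply theorem \ref{thm:identity} first to $K$ with $A=\Gamma$, and then to $\Gamma$ with $A=K$. By Fubini's theorem,
\[
\EE\prod_{j=1}^ku_{x_j}(\Gamma)=\EE Z(K,\Gamma)=\EE u_a(K).
\]
The same holds for $\Gamma'$, with the same right-hand side. The $x_j$ may repeat, so the families $(u_x(\Gamma))$ and $(u_x(\Gamma'))$, indexed by $x\in\D\cap\QQ^3$, have the same mixed moments. They take values in $[0,1]$, so they have the same law.

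By lemma \ref{lem:recover}, the indicators of the events $\{\Gamma\cap Q\ne\emptyset\}$, $Q\in\mathcal{Q}$, then have the same joint law as those for $\Gamma'$. By the first claim of that lemma,
\[
\dist(y,\Gamma)=\inf\Big\{\max_{x\in Q}|x-y|:Q\in\mathcal{Q},\ \Gamma\cap Q\ne\emptyset\Big\}\qquad\text{for all }y,
\]
and likewise for $\Gamma'$. The functions $\dist(y,\cdot)$ generate the Borel $\sigma$-field of $\HH(\overline{\D})$. Hence $\Gamma$ and $\Gamma'$ have the same law.
\end{proof}

\subsection{Invariance}\label{sub:invariance}

Write $\mu(\D,a)$ for the limit in theorem \ref{thm:main}.

\begin{cor*}
For every similarity $\varphi$ of $\RR^3$, and in particular for every dilation and rotation, the image of $\mu(\D,a)$ under $\varphi$ is $\mu(\varphi\D,\varphi a)$.
\end{cor*}

\begin{proof}
The map $\varphi$ carries the LERW on $G_n$ from $a_n$ in $\D$ to the LERW on $\varphi G_n$ from $\varphi a_n$ in $\varphi\D$. The $\varphi G_n$ are grids with mesh tending to zero, so theorem \ref{thm:main} applies to them as well.
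\end{proof}

\end{document}
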